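\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\sC}{\mathsf C}
\newcommand{\w}{\mathrm w}
\newcommand{\tC}{\widetilde C}
\newcommand{\tn}{\widetilde\nabla}
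\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The mirror theorem for semi-affine branes]{The SYZ mirror theorem for arbitrary semi-affine coisotropic branes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Leung, Li, Suen and Yau proved that, on a Lagrangian torus fibration without singular fibers, a non-formal deformation quantization of a coisotropic A-brane is isomorphic to the endomorphism algebra of the SYZ mirror brane. They assume that the brane is semi-affine, space-filling and of rank one, and that its curvature is non-degenerate on the fibers.

We remove the last three assumptions. For every semi-affine brane we construct a canonical non-formal quantization of its Kapustin--Li complex. Once winding strings are included, it is quasi-isomorphic to the derived endomorphism algebra of the mirror, which may now be a torsion sheaf. Winding strings are absent for space-filling branes, and they contribute nothing for compact rank-one branes at large level. We also extend the isomorphism to morphisms between different branes. Finally, we show that the first assumption is necessary: the original isomorphism of sheaves can hold only for a semi-affine brane.
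\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main results}
A coisotropic A-brane $\cB$, in the sense of Kapustin--Orlov \cite{KO}, makes its support $C$ a transversely holomorphic symplectic manifold. Its classical endomorphisms are computed by the transverse Dolbeault complex of Kapustin--Li \cite{KL}. The brane quantization proposal of Gukov--Witten \cite{GW} suggests that the true endomorphism algebra is a deformation quantization of this complex.

Let $p\colon X=T^*B/\Lambda\to B$ and $\check p\colon\check X\to B$ be dual torus fibrations over an integral affine manifold. K.-L.~Chan--Leung--Zhang \cite{CLZ} transformed each semi-affine A-brane $\cB$ on $X$ into a B-brane $\check\cB$ on $\check X$. Chan--Leung--Li--Suen--Yau \cite[Theorems 1.1 and 5.1]{CLLSY} matched the two endomorphism algebras when $\cB$ is space-filling, has rank one, and has non-degenerate curvature on the fibers. Suen--Yau glued local models of the same kind to treat $A_n$-resolutions \cite{SY1} and cluster varieties \cite{SY2}. For branes that need not be space-filling, Leung--Yau--Ye \cite{LYY} constructed and classified formal quantizations under cohomological hypotheses, without a mirror statement. Morphisms of branes on tori are studied in \cite{AZ,Q,ACHRW}.

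The hypotheses of \cite{CLLSY} exclude every brane of positive codimension. They also exclude the canonical coisotropic brane of a holomorphic Lagrangian fibration. For that brane the Poisson bracket pairs the base with the fibers, so it cannot be quantized by a family of quantum tori, and the mirror is a torsion sheaf. Our first theorem covers all these cases.

\begin{theorem}\label{A}
Let $\cB$ be a semi-affine coisotropic A-brane on $X$, of any dimension and any rank, with no condition on the rank of its curvature along the fibers.
\begin{enumerate}
\item There is a canonical family $\cA_\hbar$, $\hbar\in\R$, of sheaves of differential graded algebras (dgas) on $B$ which quantizes the Kapustin--Li complex of $\cB$ in the sense of Theorem~\ref{DQ}.
\item Let $\cA^\w\supset\cA_1$ be obtained by adjoining the winding sectors (Definition~\ref{wind}). Then there is a quasi-isomorphism of sheaves of dgas
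\[
\cA^\w\xrightarrow{\ \sim\ }R\check p_*R\mathcal End_{\check X}(\check\cB).
\]
In particular, $\mathbb H^*(B,\cA^\w)\cong\Ext^*_{\check X}(\check\cB,\check\cB)$ as graded algebras.
\end{enumerate}
\end{theorem}

The winding sectors are indexed by the homotopy classes of paths in a fiber with both ends on $C$. They can often be omitted. For a rank-one brane $\cB=(C,L)$, let $\cB^{(k)}=(C,L^{\otimes k})$ be the level $k$ brane on $(X,k\omega)$.

\begin{theorem}\label{B}
For a semi-affine brane $\cB$ of rank one, the mirror transform gives an isomorphism of graded algebras
\[
\mathbb H^*(B,\cA_{1/k})\cong\Ext^*_{\check X^{(k)}}(\check\cB^{(k)},\check\cB^{(k)})
\]
for every $k\ge1$ if $C$ is a union of fibers, in particular if $C=X$. It does so for all sufficiently large $k$ if $C$ is compact.
\end{theorem}

Under the hypotheses of \cite{CLLSY} this is their theorem. For a compact semi-affine Lagrangian the left side is $H^*(C,\C)$, as Floer theory predicts. The restriction to large $k$ is then needed (Remark~\ref{sol}).

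In general $\check\cB$ is a sheaf twisted by a flat gerbe, which does not affect its endomorphisms. We call $\cB$ \emph{untwisted} if a trivialization of this gerbe has been fixed. Definition~\ref{hom} gives morphism spaces and compositions for such branes, with no transversality condition.

\begin{theorem}\label{Cthm}
For untwisted semi-affine branes there are isomorphisms
\[
\Hom_A(\cB_0,\cB_1)\cong\Ext^*_{\check X}(\check\cB_0,\check\cB_1)
\]
compatible with composition. Thus the SYZ transform is a fully faithful functor of graded categories. Moreover $\Hom_A(\cB,\cB)\cong\mathbb H^*(B,\cA^\w)$ as graded algebras.
\end{theorem}

The remaining hypothesis cannot be dropped from \cite[Theorem 5.1]{CLLSY}, whatever star product and mirror bundle one uses.

\begin{theorem}\label{D}
Let $\cB$ be a space-filling brane of rank one whose curvature is non-degenerate on every fiber. Then $\cB$ is semi-affine if and only if, locally on $B$, the complex of sheaves of vector spaces $p_*\Omega_X^{0,*}$ is quasi-isomorphic to $\check p_*\Omega^{0,*}_{\check X}(\End\cE)$ for some holomorphic vector bundle $\cE$.
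\end{theorem}

As in \cite{CLLSY}, the A-model morphism spaces are defined here by quantization, and we do not compare them with counts of holomorphic discs. Singular fibers are not treated. Theorem~\ref{D} leaves room for a mirror theorem for other branes in which the differential is deformed or locality on $B$ is given up.

\subsection{The quantization and the mirror isomorphism}
We pass to the preimage $\tC\subset T^*B$ of $C$ and quantize the holomorphic functions on $\tC$ that are polynomial along the fibers, with periodic coefficients. No convergence problem arises, and we obtain algebras $\cU_\hbar$ on which the deck group $\Lambda$ acts. We then descend by taking group cochains: $\cA_\hbar=C^*(\Lambda,\cU_\hbar)$.

The mirror is a vector bundle $\check E$ on a complex submanifold $\check C\subset\check X$. The main step, Proposition~\ref{main}, identifies $\cU_1$, with its winding sectors, with the algebra of \emph{differential operators} on $\check E$. The deck action becomes conjugation by the monomials on $\check X$. Group cochains for this action form the Koszul complex of the diagonal of $\check X$, so they compute $\Ext$. The isomorphism of \cite{CLLSY} is the order zero part of this step.

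The use of fiberwise geometric quantization, of the Weil--Brezin transform and of the Blattner--Kostant--Sternberg (BKS) maps is taken from \cite{CLLSY}; see also \cite{SY2}. That the self-$\Ext$ algebra of a submanifold is an algebra of differential operators is known in another form from \cite{CCT}. Definition~\ref{hom} is guided by the idea of Bischoff--Gualtieri \cite{BG} that morphisms come from quantizing a space of paths between two branes.

\subsection{Organization of the paper}
Section 2 fixes the definitions. Section 3 constructs the quantization and Section 4 the mirror brane. Theorems \ref{A}--\ref{Cthm} are proved in Section 5, and Theorem~\ref{D} in Section 6.

\subsection{Setup and notations}
Let $d=\dim B$. An affine chart is an open set $U\subset V^*$, where $V$ is a real vector space with lattice $\Lambda$. Over it,
\[
X_U=U\times V/\Lambda\ni(x,y),\qquad \check X_U=U\times V^*/\Lambda^*\ni(x,\check y).
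\]
For a covector $m$ and a vector $v$ we write $m_v=\langle m,v\rangle$. We put
\[
\omega=dx\wedge dy,\qquad \check z=x+i\check y,\qquad w^\lambda=e^{2\pi\check z_\lambda}\quad(\lambda\in\Lambda).
\]
If $U$ is convex, $\check X_U$ is a Stein Reinhardt domain. A subscript $U$ or $x$ denotes the part of a space lying over $U$ or $x$. Sheaves on closed submanifolds are extended by zero, and $\cO=\cO_{\check X}$.

\section{Preliminaries}

\subsection{A-branes}
A \emph{coisotropic A-brane} $\cB=(C,E,\nabla)$ consists of a connected, properly embedded coisotropic submanifold $C\subset X$ and a Hermitian vector bundle $E$ on $C$ with a unitary connection of curvature $-2\pi iF\cdot\mathrm{Id}$. We require that $F$ annihilate the characteristic distribution $TC^\omega$, and that $F=\omega(I\cdot,\cdot)$ for a complex structure $I$ on $TC/TC^\omega$.

Put $\Omega=F+i\omega|_C$ and $\ell=\ker\Omega\subset T_\C C$. The distribution $\ell$ is involutive and is the preimage of the $(0,1)$-space of $I$. A function, or a section of the flat bundle $\End E$, is \emph{holomorphic} if $\ell$ annihilates it. For a holomorphic function $a$ and a holomorphic section $f$, we define the vector field $\xi_a$ modulo $\ell$ and the Poisson bracket by
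\[
-2\pi i\,\iota_{\xi_a}\Omega=da,\qquad\{a,f\}=\nabla_{\xi_a}f .
\]
The \emph{Kapustin--Li complex} is the sheaf of dgas $\cK=p_*\mathcal C^\infty(\wedge^*\ell^*\otimes\End E)$. For $C=X$ and $\rk E=1$ it is $p_*\Omega_X^{0,*}$.

\subsection{Semi-affine branes}
\begin{definition}\label{sa}
The brane $\cB$ is \emph{semi-affine} if $C$ is a fiber bundle over a submanifold $B_C\subset B$, its fibers $C_x$ are affine subtori, and $F$ is invariant under translation by their tangent space $W\subset V$.
\end{definition}

The subspace $W$ is rational, hence locally constant. The form $H=F|_W$ is locally constant by Cartan's formula. It is rational because $(\rk E)H$ represents $c_1(E|_{C_x})$. We write $V_0=\ker H\subset W$ and $\Lambda_C=\Lambda\cap W$.

\begin{remark}
The definition in \cite{CLLSY}, read literally, asks only that the restriction of $F$ to each fiber be constant. The local model used in all the proofs there is translation invariant, and we take invariance as the definition. The two conditions differ. On $\R^2\times\R^2/\Z^2$, the integral form
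\[
F=dx_1\wedge dx_2+dy^2\wedge dy^1+\cos(2\pi y^1)\,dy^1\wedge dx_2
\]
satisfies $F\wedge\omega=0$ and $F^2=\omega^2$, so it defines a brane. It is constant and non-degenerate on the fibers, but it is not invariant. By Theorem~\ref{D}, the isomorphism of sheaves fails for this brane.
\end{remark}

\subsection{Lattice cochains}
If the local system $\Lambda$ acts on a sheaf or a bounded complex of sheaves $\mathcal G$, we write $C^*(\Lambda,\mathcal G)$ for the complex of sheaves of inhomogeneous group cochains. Equivariant products induce cup products. Over a chart, $C^*(\Lambda,\mathcal G)$ is homotopy equivalent, naturally in $\mathcal G$, to the Koszul complex of the operators $\lambda_j-1$ for a basis $\lambda_j$ of $\Lambda$. In particular $C^*(\Lambda,-)$ preserves quasi-isomorphisms.

The difference operator on polynomials in one variable is surjective with kernel $\C$. Hence, if $\Lambda$ acts trivially on $\mathcal G$ and by translation on the polynomial functions $\C[V]$, then
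\begin{equation}\label{poly}
\mathcal G\longrightarrow C^*(\Lambda,\mathcal G\otimes\C[V])\quad\text{is a quasi-isomorphism.}
\end{equation}

\section{Non-formal quantization of a semi-affine brane}

\subsection{A normal form}
Near a point of $B_C$, choose a splitting $\Lambda=\Lambda_0\oplus\Lambda_1\oplus\Lambda_2$ with real spans $V_0,V_1,V_2$ such that $W=V_0\oplus V_1$. Given a local section $g$ of $\tC\to B_C$, we write the points of $\tC$ as
\[
y=g(x)+\theta^0+\theta^1+n,\qquad\theta^j\in V_j,\quad n\in\Lambda_2 .
\]
Define a $V_{1,\C}^*$-valued function $z$ by $z_v=x_v+iH(v,\theta^1)$. Let $\Omega_1$ be the constant symplectic $(2,0)$-form in $z$ with $\iota_v\Omega_1=-i\,dz_v$ for $v\in V_1$.

\begin{proposition}\label{nf}
There are a convex neighbourhood $U=U_0\times U_1\times U_2$ with $U_j\subset V_j^*$, a contractible complex submanifold $S\subset V^*_{0,\C}$ on which $\operatorname{Re}$ is an embedding, and a section $g$, such that $B_C\cap U=\operatorname{Re}S\times U_1\times U_2$ and
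\[
\Omega=i\,ds\wedge d\theta^0+\Omega_1,\qquad \cF:=p_*\ell=T^{0,1}S\oplus V^\perp_{0,\C}.
\]
Here $s\colon B_C\cap U\to S$ is the projection.
\end{proposition}

\begin{proof}
For $v\in W$, the form $i\,\iota_v\Omega=dx_v+i\,\iota_vF$ is closed and kills $\ell$. So it equals $d\mu_v$ for a holomorphic $W^*_\C$-valued function $\mu$, independent of $n$, with $\operatorname{Re}\mu_v=x_v$. We have $u(\mu_v)=iH(v,u)$ for $u\in W$. Hence $s=\mu|_{V_0}$ is a function on $B_C$. After shifting $g$ along $V_1$, we also have $\mu|_{V_1}=z$.

Since $V$ is Lagrangian, $TC^\omega$ projects onto $W^\perp$. For $v\in V_1$, let $v'\in TC$ lift $Iv$. Then $v+iv'\in\ell$, and $\langle p_*v',u\rangle=\omega(v',u)=H(v,u)$ for $u\in W$. Therefore $\cF\supset V^\perp_{0,\C}$. It follows that $B_C$ is locally $\Sigma\times U_1\times U_2$ with $\Sigma\subset V_0^*$, and that $s$ is a function on $\Sigma$. Its real part is the inclusion, so its image $S$ is a submanifold. Since $s$ is holomorphic on $C$, the submanifold $S$ is complex and $s_*\ell=T^{0,1}S$. This determines $\cF$.

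The closed form $\beta=\Omega-\Omega_1-i\,ds\wedge d\theta^0$ is annihilated by $W$, so it comes from $B_C$. It restricts to zero on $\cF$, because $\Omega$, $dz$ and $ds$ kill $\ell$. Write $\beta=d\alpha$. By the Dolbeault and Poincar\'e lemmas, $\alpha|_\cF$ is locally the restriction of an exact form. We may therefore assume $\alpha|_\cF=0$, so that $\alpha$ takes values in $T^{*1,0}S$. The real linear map
\begin{equation}\label{onto}
V_0\to T^{*1,0}S,\qquad v\mapsto ds_v,
\end{equation}
is onto, because the real parts $dx_v$ span $T^*\Sigma$. Thus $\alpha=-i\langle ds,\gamma\rangle$ for a smooth $V_0$-valued function $\gamma$, and $\beta=i\,ds\wedge d\gamma$. Replacing $g$ by $g-\gamma$ removes $\beta$.
\end{proof}

Choose holomorphic coordinates $q_b$ on $S$, and define $\eta^b$ by $\langle ds,\theta^0\rangle=\sum\eta^b\,dq_b$. Then $\Omega=i\,dq\wedge d\eta+\Omega_1$. By \eqref{onto}, the map
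\[
(q,\eta,z,n)\colon\tC_U\to T^*S\times(U_1+iV_1^*)\times\Lambda_2
\]
is a surjective submersion with convex fibers. So the holomorphic functions on $\tC_U$ are the holomorphic functions of $(q,\eta,z,n)$. With $\mu=(s,z)$ we have
\begin{equation}\label{ham}
\xi_{\mu_v}=-\frac v{2\pi},\qquad\xi_{\eta^b}=\frac1{2\pi}\frac\partial{\partial q_b},\qquad\xi_n=0,\qquad\{z_u,z_v\}=\frac{i}{2\pi}H(u,v).
\end{equation}

\subsection{The quantization}
We use three sheaves on $B_C$, all defined without coordinates.

The sheaf $\cR$ consists of the functions on $B_C$ whose pullbacks are holomorphic. Locally these are the holomorphic functions of $q$. By \eqref{ham}, $\xi_r\in V_{0,\C}+\ell$ for $r\in\cR$.

The sheaf $\g$ consists of the holomorphic functions $a$ on $\tC$ that agree on each $\tC_x$ with an affine function of $y\in V$. Locally it is the free $\cR$-module on $1$ and the components of $\eta,z,n$. It is closed under the Poisson bracket. We write $\partial a\in\cR\otimes V^*$ for the linear part of $a$, and $\partial_\lambda a$ for its value on $\lambda$.

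The sheaf $\cM$ is the direct image of the sheaf of holomorphic sections of $\End E$ on $C$. In a parallel $\Lambda_2$-invariant trivialization over $\tC_U$, a section $f$ of $\cM$ is a holomorphic matrix function of $(q,\eta,z)$. It is bounded in $\eta$ because $C_x$ is compact, so it is independent of $\eta$. Its Fourier expansion along the fibers therefore reads
\[
f=\sum_uf_u,\qquad f_u=M_u(q)e^{2\pi z_u},\qquad u\in V_1\cong W/V_0 .
\]
We call $f_u$ a \emph{mode of weight $u$}. Intrinsically, this means $\nabla_vf_u=2\pi iH(u,v)f_u$ for $v\in W$. The weights lie in a fixed finite union of cosets of a lattice, determined by the holonomy of $\End E$. We have
\begin{equation}\label{cauchy}
|M_u(q)|e^{2\pi x_u}=|f_u|\le\sup\nolimits_{C_x}|f| .
\end{equation}
Varying $x$ in $U_1$ shows that $|f_u|$ decays exponentially in $u$, locally uniformly. So for $\hbar\in\R$ the rule
\[
f_u\star_\hbar f'_v=e^{\pi i\hbar H(u,v)}f_uf'_v
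\]
defines an associative product on $\cM$. By \eqref{ham}, $\{\cR,\cM\}=0$, and $\{a,\cdot\}$ preserves $\cM$ and its weights for $a\in\g$. Hence $\{a,\cdot\}$ is a derivation of $\star_\hbar$.

\begin{definition}
Let $\cU_\hbar$ be the sheaf of algebras generated by the algebra $(\cM,\star_\hbar)$ and the vector space $\g$, with their copies of $\cR$ identified, subject to
\begin{equation}\label{rel}
r\star a=ra,\qquad[a,b]=\hbar\{a,b\},\qquad[a,f]=\hbar\{a,f\}
\end{equation}
for $r\in\cR$, $a,b\in\g$ and $f\in\cM$. The deck action, which fixes $\cM$ and sends $a$ to $a-\partial_\lambda a$, preserves these relations. We put $\cA_\hbar=C^*(\Lambda,\cU_\hbar)$.
\end{definition}

\begin{theorem}\label{DQ}
\begin{enumerate}
\item Locally, the ordered monomials in $\eta,z,n$ form a basis of $\cU_\hbar$ as a left $\cM$-module. In this basis the product depends smoothly on $\hbar$. At $\hbar=0$ it is the pointwise product of sections on $\tC$. In rank one, $\hbar^{-1}[\,\cdot\,,\cdot\,]\to\{\,\cdot\,,\cdot\,\}$ as $\hbar\to0$.
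\item The sheaves of dgas $\cA_0$ and $\cK$ are canonically quasi-isomorphic.
\item Under the hypotheses of \cite{CLLSY}, $\cA_\hbar$ is quasi-isomorphic to the sheaf of dgas $(p_*\Omega^{0,*}_X,\bar\partial,\star_\hbar)$ defined there.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The relations show that the monomials span. The $\C$-span of $1,\eta,z,n$ is a Lie algebra under $\hbar\{\,,\}$, and it acts on $(\cM,\star_\hbar)$ by derivations. Form the smash product of $\cM$ with its enveloping algebra, and identify $1$ with the unit. The result has the stated basis by the Poincar\'e--Birkhoff--Witt theorem. It satisfies \eqref{rel} by the Leibniz rule and $\{\cR,\cM\}=0$, so it is $\cU_\hbar$.

Reordering monomials is polynomial in $\hbar$, and $\star_\hbar$ is smooth in $\hbar$ on $\cM$ by exponential decay. The linear parts of $\eta,z,n$ are linearly independent, so $\cU_0$ embeds in the sections on $\tC$. In rank one, the limit of $\hbar^{-1}[\,,]$ is a biderivation of $\cU_0$. It agrees with the Poisson bracket on generators, by \eqref{rel} and the identity $\{f_u,f'_v\}=2\pi iH(u,v)f_uf'_v$.

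(2) Let $\cK'\subset\cK$ be the subalgebra of $V_0$-invariant forms. Let $\cK'[y]$ be the dga of forms on $\tC$ that are polynomials in $y$ with coefficients in $\cK'$. Consider the maps of dgas
\[
\cA_0=C^*(\Lambda,\cU_0)\longrightarrow C^*(\Lambda,\cK'[y])\longleftarrow\cK'\longrightarrow\cK .
\]
The middle one is a quasi-isomorphism, by \eqref{poly} applied in each degree. For the other two, filter by the degree in $\cF^*\subset\ell^*$. The associated graded differential is the Koszul differential of the vertical vector fields in
\[
\mathfrak n=\ell\cap W_\C=\{v\in V_{0,\C}:ds_v=0\}.
\]

On a Fourier mode of frequency $m\in V_0^*\setminus0$ along $V_0$, this differential is exterior multiplication by $2\pi i\,m|_{\mathfrak n}$. The complex subspace $TS$ contains no non-zero imaginary vector, hence no non-zero real one. So $\|m|_{\mathfrak n}\|\ge c\|m\|$ locally on $B_C$, with $c>0$. Contraction with the dual vector of $m|_{\mathfrak n}$, suitably normalized, is then a contracting homotopy that preserves smoothness. Thus $\cK/\cK'$ is acyclic.

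On $\cK'[y]$ the graded differential acts only on the polynomials. By the polynomial Poincar\'e lemma, its cohomology consists of the polynomials killed by $\mathfrak n$, which are the polynomials in $\eta,z,n$. So $\cK'[y]$ is quasi-isomorphic to its subcomplex $\cK''[\eta,z,n]$, where $\cK''\subset\cK'$ consists of the forms with values in $\wedge^*\cF^*$. Now $\cK''$ is the Dolbeault--de Rham complex of a flat bundle on
\[
S\times\bigl((U_1+iV_1^*)/iH\Lambda_1\bigr)\times U_2 .
\]
The first two factors are Stein and the third is convex, so $\cK''$ resolves $\cM$. Hence $\cU_0\to\cK'[y]$ is a quasi-isomorphism.

(3) Here $V=V_1$, and $\cU_\hbar=\cM\otimes\C[z]$ as a $\Lambda$-module. So $(\cM,\star_\hbar)\to\cA_\hbar$ is a quasi-isomorphism by \eqref{poly}. So is $\cM\to\cK''=p_*\Omega_X^{0,*}$. For frequencies $m=H(u,\cdot)$ and $m'=H(v,\cdot)$, the factor $e^{-\pi i\hbar\,m\cdot H^{-1}m'}$ used in \cite{CLLSY} equals $e^{\pi i\hbar H(u,v)}$.
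\end{proof}

\subsection{Prequantum operators and winding sectors}
On the pullback of $E$ to $\tC$, consider the connection
\[
\tn=\nabla-2\pi\langle dx,y\rangle .
\]
It has curvature $-2\pi i\Omega$, and it agrees with $\nabla$ along the fibers and on $\End E$. For $v\in W$, let $e^{-\nabla_v}$ denote parallel transport from $y-v$ to $y$. For $\lambda\in\Lambda$ and $v\in W$, put
\[
(T_\lambda\psi)(x,y)=e^{2\pi x_\lambda}\psi(x,y-\lambda),\qquad Z_v=e^{2\pi\mu_v}e^{-\nabla_v}.
\]
Direct differentiation shows that $T_\lambda$ commutes with $\tn$. For a translation invariant vector field $\xi$, the curvature formula gives $[\tn_\xi,\nabla_v]=2\pi\,\xi(\mu_v)$. Hence $Z_v$ also commutes with $\tn$, and
\begin{equation}\label{weyl}
Z_uZ_v=e^{\pi iH(u,v)}Z_{u+v}.
\end{equation}

Let $\mathcal N$ be the sheaf on $B_C$ of sections of $E$ over $\tC$ that are $\tn$-parallel along $\ell+V_0$. For $a\in\g$ and a mode $f=M(q)e^{2\pi z_u}$, define operators on $\mathcal N$ by
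\[
\hat a=a+\tn_{\xi_a},\qquad\hat f=fe^{-\nabla_u}=M(q)Z_u .
\]
The first is the Kostant--Souriau operator. Neither depends on the normal form.

\begin{lemma}\label{ops}
The operators $\hat a,\hat f,T_\lambda$ preserve $\mathcal N$ and commute there with $\nabla_v$ and $e^{\nabla_v}$ for $v\in W$. They satisfy \eqref{rel} with $\hbar=1$, and
\[
\hat f\hat f'=\widehat{f\star_1f'},\qquad[\hat f,T_\lambda]=0,\qquad[\hat a,T_\lambda]=(\partial_\lambda a)T_\lambda .
\]
\end{lemma}

\begin{proof}
The statements not involving $\hat a$ follow from \eqref{weyl}, the periodicity of $f$, and the fact that $\ell+W$ kills $M(q)$. For any vector field $\xi$, the curvature term in $[\tn_\xi,\hat a]$ cancels $\xi(a)$. This leaves $[\tn_\xi,\hat a]=\tn_{[\xi,\xi_a]}$. If $\xi\in\ell$, then $[\xi,\xi_a]\in\ell$, because $\xi_a$ preserves $\Omega$. If $\xi=v\in W$, then $[v,\xi_a]\equiv\xi_{v(a)}\in V_{0,\C}+\ell$. So $\hat a$ preserves $\mathcal N$ and commutes there with $\nabla_v$, hence with its flow.

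It follows that $[\hat a,\hat f]=[\hat a,f]e^{-\nabla_u}=\widehat{\{a,f\}}$. The relation $[\hat a,\hat b]=\widehat{\{a,b\}}$ is the usual prequantization identity. We have $\widehat{ra}=r\hat a$ because $\xi_{ra}-r\xi_a=a\xi_r\in V_{0,\C}+\ell$. Finally, $T_\lambda$ preserves $\tn$ and covers a translation, so $T_\lambda\hat aT_\lambda^{-1}=\hat a-\partial_\lambda a$.
\end{proof}

For $\lambda\in\Lambda_C$, the operator $\rho_\lambda=T_\lambda Z_\lambda^{-1}$ is a parallel unitary automorphism of $E$ over $\tC_U$. Hence
\begin{equation}\label{hol}
h_\lambda:=T_\lambda e^{\nabla_\lambda}=\rho_\lambda e^{2\pi\mu_\lambda}
\end{equation}
is a mode of weight $\lambda$, and $\hat h_\lambda=T_\lambda$. Geometrically, $h_\lambda$ is $e^{2\pi x_\lambda}$ times the holonomy of $E$ around the straight loop of class $-\lambda$. The identities $T_\lambda T_{\lambda'}=T_{\lambda+\lambda'}$ and $[T_\lambda,fe^{-\nabla_u}]=0$ hold on all smooth sections. They show that $\lambda\mapsto h_\lambda$ is a homomorphism into the center of $(\cM,\star_1)$. By \eqref{ham}, $\{a,h_\lambda\}=(\partial_\lambda a)h_\lambda$.

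\begin{definition}\label{wind}
Adjoin to $(\cM,\star_1)$ central symbols $T_\lambda$, multiplicative in $\lambda\in\Lambda$, with $T_\lambda=h_\lambda$ for $\lambda\in\Lambda_C$. Let $\cM^\w$ be the sheaf of series
\[
\sum_{\lambda\in\Lambda/\Lambda_C}\sum_uf_{\lambda,u}T_\lambda
\]
in modes $f_{\lambda,u}$ for which $\sum|f_{\lambda,u}|e^{2\pi x_\lambda}$ converges locally uniformly. Extend $\{a,\cdot\}$ termwise by $\{a,T_\lambda\}=(\partial_\lambda a)T_\lambda$. Let $\cU^\w$ be generated by $\cM^\w$ and $\g$, subject to \eqref{rel} with $\hbar=1$. Let $\lambda$ act on it by conjugation with $T_\lambda$, and put $\cA^\w=C^*(\Lambda,\cU^\w)$.
\end{definition}

Varying $x$ in $U_1\times U_2$ shows that the terms decay exponentially in $(u,\lambda)$, so $\{a,\cdot\}$ preserves convergence. A change of origin in the chart rescales $T_\lambda$, $h_\lambda$ and $w^\lambda$ by the same character, so the definition is global. The \emph{winding sectors} are the terms indexed by the non-zero elements of $\Lambda/\Lambda_C=\pi_1(X_x,C_x)$. If $W=V$ there are none, and $\cA^\w=\cA_1$.

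\subsection{Examples}
The mirrors named here can be read off from \eqref{fiber} below.

\subsubsection{Holomorphic Lagrangian fibrations}
Suppose that $C=X$, $\rk E=1$, and $p$ is a holomorphic Lagrangian fibration for $\Omega$. The $x_v$ are real parts of holomorphic action variables. So $\iota_vF$ is closed, and $\cB$ is semi-affine with $H=0$. The algebra $\cU_1$ is an algebra of twisted differential operators on the complex manifold $B$. The mirror is a line bundle on a section of $\check p$.

\subsubsection{Branes of intermediate dimension}
Let $S\subset U+iV^*$ be any complex submanifold that $\operatorname{Re}$ embeds properly in $U$. Then $p^{-1}(\operatorname{Re}S)$, with the connection $d+2\pi i\langle\operatorname{Im}s,dy\rangle$, is a semi-affine brane with mirror $\cO_S$. Its characteristic leaves need not be closed.

\subsubsection{The zero section}
Here $\cA_\hbar\simeq\C_B$, while $\cA^\w\simeq\cM^\w=\check p_*\cO$. So the winding sectors are needed in Theorem~\ref{A}.

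\section{The mirror B-brane}

\subsection{Local construction}
Fix a chart as in Proposition~\ref{nf} and a complex structure on $W/V_0$ for which $H$ is a K\"ahler form. Let $P\subset W_\C$ be the preimage of its $(0,1)$-space. Define
\begin{equation}\label{fiber}
\check E_{(x,\check y)}=\{\psi\in\Gamma(\tC_x,E):\ \nabla_P\psi=0,\ \ T_\lambda\psi=w^\lambda\psi\text{ for all }\lambda\in\Lambda\},
\end{equation}
and let $\check C$ be the set of points where this space is non-zero.

Let $\cH$ be the sheaf on $B_C\cap U$ of smooth sections $\psi$ of $E$ over $\tC$ with $\nabla_P\psi=0$ whose covariant derivatives of all orders decrease rapidly on $\{\theta^0=0\}$, locally uniformly in $x$. This condition does not depend on the slice $\{\theta^0=0\}$, since $\psi$ is parallel along $V_0$. We give $\cH$ its natural Fr\'echet topology.

For $\xi\in\cF$, let $D_\xi$ be $\tn$ along an invariant lift of $\xi$ to $\ell$. Two lifts differ by a section of $\mathfrak n\subset P$, and $D_\xi$ commutes with $\nabla_W$. Since $\Omega$ kills $\ell$, we obtain a complex
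\[
\mathcal Q=(\wedge^*\cF^*\otimes\cH,D),
\]
which we call the \emph{complex of quantum states} of $\cB$.

\begin{proposition}\label{wb}
The set $\check C$ is a closed complex submanifold, and $\check E$ is a holomorphic vector bundle on it. There is a topological isomorphism $\mathcal Q\cong\check p_*\Omega_{\check C}^{0,*}(\check E)$ under which $T_\lambda$ becomes multiplication by $w^\lambda$. It identifies the $L^2$-completion $\overline\cH_x$ of the states over $x$ with $L^2(\check C_x,\check E)$.
\end{proposition}

\begin{proof}
For $\lambda\in\Lambda_0$, both $h_\lambda$ and $\mu_\lambda=s_\lambda$ descend to $C_U$, and so does $\rho_\lambda$. Thus $E$ splits into finitely many parallel subbundles $E_\chi$, $\chi\in V_0^*/\Lambda_0^*$, on which $\rho_\lambda=e^{2\pi i\chi_\lambda}$. By \eqref{hol}, $T_\lambda$ acts by $e^{2\pi(s+i\chi)_\lambda}$ on the sections of $E_\chi$ that are parallel along $V_0$. So $E_\chi$ contributes to \eqref{fiber} only over
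\begin{equation}\label{supp}
\check C_\chi=\{\check z\in\check X_U:\check z|_{V_0}\in S+i\chi\}.
\end{equation}
These are disjoint closed complex submanifolds. On $\check C_\chi$, \eqref{fiber} is the space of holomorphic sections of a bundle on the abelian variety $V_1/\Lambda_1$ with positive curvature $-2\pi iH\cdot\mathrm{Id}$. By Kodaira vanishing and Riemann--Roch, it has dimension $(\rk E_\chi)|\operatorname{Pf}(H|_{\Lambda_1})|>0$, and these spaces form a smooth Hermitian bundle.

For $\psi\in\cH$ with values in $E_\chi$, consider the Weil--Brezin transform
\[
\check\psi=\sum_{\lambda\in\Lambda_1\oplus\Lambda_2}w^{-\lambda}T_\lambda\psi,
\]
a section of $\check E$ over $\check C_\chi$. The lattice $\Lambda_1\oplus\Lambda_2$ acts freely and cocompactly on $\tC_x\cap\{\theta^0=0\}$. On a fundamental domain, $\check\psi$ is a Fourier series in $\check y$ whose coefficients are the translates of $\psi$. Rapid decay of the coefficients is equivalent to smoothness of the sum. So $\psi\mapsto\check\psi$ is a topological isomorphism onto the smooth sections of $\check E$, whose inverse is the average over $\check y$. It is isometric by Parseval's identity, and it sends $T_\lambda$ to $w^\lambda$.

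By \eqref{supp}, $\check p_*$ identifies $T^{0,1}\check C$ with $\cF$. The operator $D$ obeys the $\bar\partial$-Leibniz rule for functions of $x$, and it commutes with every $w^\lambda$. These functions generate a dense subalgebra of $\mathcal C^\infty(\check C_U)$, so $D$ is a $\bar\partial$-operator on $\check E$. It is integrable because $D^2=0$.
\end{proof}

\subsection{Global construction}
We use the following standard facts about the Heisenberg group \cite[Chapter 1]{F}. The operators $e^{\nabla_v}$, $v\in W/V_0$, act on the sections over $\tC_x$ that are parallel along $V_0$ and square integrable modulo $V_0$. By the Stone--von Neumann theorem, this representation is a multiple of the Schr\"odinger representation. The orthogonal projection $\Pi_P$ onto the $P$-parallel sections is the projection onto a Gaussian vacuum vector in the Schr\"odinger factor. It is an average of the $e^{\nabla_v}$ against a Gaussian. Two vacuum vectors are never orthogonal.

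It follows that $\Pi_{P'}$ restricts to a non-zero constant multiple of a unitary map from the $P$-states to the $P'$-states. We normalize it to be unitary; this is the BKS map. It commutes with $D$ and, by Lemma~\ref{ops}, with all $\hat a,\hat f,T_\lambda$. The composite of three such maps around a triple overlap is a constant of modulus one.

The local bundles therefore glue to a bundle $\check E$ on $\check C$, twisted by a class in $H^2(B_C,U(1))$. We call $\check\cB=(\check C,\check E)$ the \emph{mirror B-brane}. We regard it as a twisted coherent sheaf near $\check C$; its derived endomorphisms form an ordinary sheaf of dgas. The cocycle is trivial if, for example, $H=0$ or the monodromy preserves some $P$. When $\cB$ is untwisted, $\check E$ and $\mathcal Q$ are globally defined.

\begin{remark}
Multiplication by $e^{2\pi i\langle\check y,y\rangle}$ identifies \eqref{fiber} with the polarized sections on $C_x$ of $E$ tensored with the Poincar\'e bundle. The tensor product connection becomes $\tn+2\pi\langle d\check z,y\rangle$. Since $\Pi_P\nabla_v\Pi_P=0$, the $(0,1)$-part of its projection to $\check E$ is $D$. So $\check E$ is a fiberwise Nahm transform as in \cite{CLZ}. In the case of \cite{CLLSY} it is their bundle, up to constant factors in the gluing maps. The Toeplitz operator of a mode is $\Pi_Pf\Pi_P=\hat f\,\Pi_Pe^{\nabla_u}\Pi_P$, a Gaussian multiple of $\hat f$. The twist in \cite{CLLSY} removes this factor.
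\end{remark}

\section{The mirror theorem}

\subsection{The mirror transform}
Let $\cD(\check E)$ be the sheaf of holomorphic differential operators on $\check E$. The lattice $\Lambda$ acts on it by conjugation with $w^\lambda$.

\begin{proposition}\label{main}
The operators $\hat f,T_\lambda,\hat a$ define a $\Lambda$-equivariant isomorphism of sheaves of algebras
\[
\Phi\colon\cU^\w\xrightarrow{\ \sim\ }\check p_*\cD(\check E),
\]
which maps $\cM^\w$ onto $\check p_*\mathcal End(\check E)$.
\end{proposition}

\begin{proof}
The operators commute with the gluing maps, so we may work over a chart $U$.

\textbf{Step 1: order zero.} The operator $\hat fT_\lambda$ commutes with $D$. It acts on each space \eqref{fiber} with norm at most $|f|e^{2\pi x_\lambda}$. So every series in $\cM^\w$ converges to a holomorphic section of $\End\check E$. By Lemma~\ref{ops} this defines a homomorphism of algebras.

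For $\sigma=H(v,\cdot)+\sigma_2\in V_1^*\oplus V_2^*=V_0^\perp$, with $v\in V_1$, put
\[
G_\sigma=e^{2\pi i\langle\sigma_2,n\rangle}Z_v .
\]
This operator commutes with $D$ and $\nabla_W$, and over each $x$ it is a positive multiple of a unitary. For $\lambda\in\Lambda$ and $u\in V_1$ we have
\begin{equation}\label{weights}
G_\sigma T_\lambda G_\sigma^{-1}=e^{2\pi i\sigma_\lambda}T_\lambda,\qquad G_\sigma Z_uG_\sigma^{-1}=e^{2\pi i\sigma_u}Z_u .
\end{equation}
Hence conjugation by $G_\sigma$ is an action of the vector group $V_0^\perp$ on the Hermitian holomorphic bundle $\End\check E$. It covers the translations of $\check y$, which are transitive on each component of $\check C_x$. So $\End\check E$ is a homogeneous unitary bundle on each of these tori. A continuous section $A$ is therefore determined by its Fourier components
\[
A_\gamma=\operatorname*{mean}_{\sigma\in V_0^\perp}\ e^{-2\pi i\sigma_\gamma}G_\sigma AG_\sigma^{-1},\qquad\gamma=u+\lambda\in V_1\oplus V_2 .
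\]
Only $\lambda\in\Lambda_2$ occurs, since $G_\sigma=1$ for $\sigma\in\Lambda_2^*$. By \eqref{weights}, the Fourier components of $\Phi(\sum f_{\lambda,u}T_\lambda)$ are its individual terms.

We have
\[
\overline\cH_x=\mathfrak F\otimes L^2(\Lambda_2)\otimes\C^{\rk E},
\]
where $\mathfrak F$ is the Bargmann--Fock space, on which the $Z_v$ act irreducibly. The norm of $\hat fT_\lambda$ on $\overline\cH_x$ is exactly $|f|e^{2\pi x_\lambda}$. This proves injectivity on $\cM^\w$.

Now let $A$ be any holomorphic section of $\End\check E$. Each $A_\gamma$ is a locally bounded limit of holomorphic sections, so it is holomorphic. On $\overline\cH_x$, the bounded operator $A_\gamma T_\lambda^{-1}Z_u^{-1}$ commutes with all $G_\sigma$ and with $T_{\lambda'}$ for $\lambda'\in\Lambda_2$. These operators act irreducibly on $\mathfrak F\otimes L^2(\Lambda_2)$. By Schur's lemma, $A_\gamma=M(x)Z_uT_\lambda$ for a matrix $M(x)$.

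The function $M$ is smooth and commutes with $D$, so it is a holomorphic function of $q$. Since $A_\gamma$ commutes with every $T_{\lambda'}$, $\lambda'\in\Lambda$, the section $f_{\lambda,u}=M(q)e^{2\pi z_u}$ is periodic. It is therefore a mode, and
\[
|f_{\lambda,u}|e^{2\pi x_\lambda}=\|A_\gamma\|_{\overline\cH_x}\le\sup\nolimits_{\check C_x}|A| .
\]
Varying $x$ in $U_1\times U_2$ gives exponential decay in $(u,\lambda)$, as in \eqref{cauchy}. So $\sum f_{\lambda,u}T_\lambda$ lies in $\cM^\w$. Its image has the same Fourier components as $A$, hence equals $A$.

\textbf{Step 2: higher order.} For $a\in\g$, the field $\xi_a$ can be chosen with coefficients affine in $y$. By Lemma~\ref{ops}, $\hat a$ then acts continuously on the $D$-closed sections of $\cH$, that is, on the holomorphic sections of $\check E$.

View $\partial a$ as a holomorphic vector field along $\check C$. The linear parts of $\eta,z,n$ are the vectors $\partial s/\partial q_b$, a basis of $V^*_{1,\C}$ and a basis of $V^*_{2,\C}$. By \eqref{supp} they form a frame of $T\check C$. Lemma~\ref{ops} gives
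\[
[\hat a,\phi]=\tfrac1{2\pi}(\partial a)(\phi)
\]
for $\phi=w^\lambda$. Laurent polynomials are dense in the holomorphic functions on the closed submanifold $\check C_U\subset\check X_U$, so this holds for all holomorphic $\phi$. Since $\check C_U$ is Stein, $\hat a$ is a differential operator of order at most one, with scalar symbol $\partial a/2\pi$.

By Lemma~\ref{ops} and continuity, $\Phi$ respects the defining relations of $\cU^\w$. It is equivariant because $\Phi(T_\lambda)=w^\lambda$. The ordered monomials in $\eta,z,n$ span $\cU^\w$ over $\cM^\w$. By the symbol computation, their images form a basis of $\cD(\check E)$ over $\mathcal End(\check E)$. Since $\check p$ is proper, sections of $\check p_*\cD(\check E)$ have locally bounded order. Step 1 now shows that $\Phi$ is bijective. It also follows that the monomials are a basis of $\cU^\w$, so $\cU_1\subset\cU^\w$.
\end{proof}

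\subsection{Proof of Theorem \ref{A}}
Let $\cE_0,\cE_1$ be holomorphic vector bundles on closed complex submanifolds $Y_0\supset Y_1$ of an open subset of $\check X$. Let $\cD(\cE_0,\cE_1)=\cE_1\otimes\cD_{Y_0}\otimes\cE_0^*$ be the sheaf of differential operators from $\cE_0$ to $\cE_1$. Put
\[
\sC(\cE_0,\cE_1)=C^*(\Lambda,\cD(\cE_0,\cE_1)).
\]
Precomposition makes this a complex of $\cO$-modules.

\begin{lemma}\label{kos}
There is a natural isomorphism $\Psi\colon\sC(\cE_0,\cE_1)\to R\mathcal Hom_\cO(\cE_0,\cE_1)$ in the derived category. For $\cE_0=\cE_1$ it is represented by a map of sheaves of dgas.
\end{lemma}

\begin{proof}
We use two properties.
\begin{itemize}
\item[(i)] The inclusion $\cE_1=\mathcal Hom(\cO,\cE_1)\to\sC(\cO,\cE_1)$ is a quasi-isomorphism.
\item[(ii)] If $Y_0$ is cut out transversally by a function $t$ on a submanifold $Y$, then $\sC(-,\cE_1)$ takes $0\to\cO_Y\xrightarrow{t}\cO_Y\to\cO_{Y_0}\to0$ to a double complex with acyclic total complex.
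\end{itemize}
For (i), we have $\cD(\cO,\cE_1)=\cE_1\otimes\C[\partial/\partial\check z]$. The element $\lambda$ translates $\partial/\partial\check z$ by $-2\pi\lambda$, so \eqref{poly} applies. For (ii), locally $\cD(\cO_Y,\cE_1)=\cD(\cO_{Y_0},\cE_1)[\partial_t]$. Since $t$ kills $\cE_1$, precomposition with $t$ is differentiation with respect to the variable $\partial_t$. This is surjective with kernel $\cD(\cO_{Y_0},\cE_1)$.

Let $\sC(\cO,\cE_1)\to\mathcal I$ be a K-injective resolution. By (i) it also resolves $\cE_1$. Define
\[
\Psi\colon\sC(\cE_0,\cE_1)\to\mathcal Hom_\cO(\cE_0,\mathcal I),\qquad\Psi(\kappa)(e)=\kappa\circ e,
\]
where a section $e$ is viewed as a map $\cO\to\cE_0$. This is a chain map, natural in $\cE_0$, and it is a quasi-isomorphism for $\cE_0=\cO$. The general claim is local, so we may take $\cE_0=\cO_{Y_0}$. It then follows from (ii) by induction on the codimension of $Y_0$.

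If $\cE_0=\cE_1=\cE$, then $\sC(\cO,\cE)$ is a dg module over $\sC(\cE,\cE)\otimes_\C\cO$. Choose $\mathcal I$ K-injective over this sheaf of dgas. It is then K-injective over $\cO$, because tensoring over $\C$ is exact. The action is a map of dgas $\sC(\cE,\cE)\to\mathcal End_\cO(\mathcal I)$. Its composite with the quasi-isomorphism $\mathcal End_\cO(\mathcal I)\to\mathcal Hom_\cO(\cE,\mathcal I)$ is $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Part (1) is Theorem~\ref{DQ}. The proof of Lemma~\ref{kos} applies unchanged to a twisted bundle, with $\mathcal I$ twisted. By Proposition~\ref{main}, $\cA^\w\cong\check p_*\sC(\check E,\check E)$. The sheaf $\cD(\check E)$ is a filtered union of coherent sheaves, and $\check p$ is proper with Stein preimages of convex sets. So $R^j\check p_*\cD(\check E)=0$ for $j>0$. Using the finite Koszul model of the cochains, we conclude that $\check p_*\sC(\check E,\check E)$ computes $R\check p_*\sC(\check E,\check E)$. Lemma~\ref{kos} gives (2).
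\end{proof}

\subsection{Proof of Theorem \ref{B}}
The symplectic manifold $(X,k\omega)$ is obtained by replacing the coordinates $x$ by $kx$. This leaves $\cM$ and $\g$ unchanged. It divides the Poisson bracket and the weights by $k$, and multiplies $H$ by $k$. So the dga $\cA_1$ of $\cB^{(k)}$ is the dga $\cA_{1/k}$ of $\cB$. If $C$ is a union of fibers, then $W=V$, and Theorem~\ref{A} finishes the proof.

Now let $C$ be compact, and apply the constructions above to $\cB^{(k)}$. The torus $K=W^\perp/(W^\perp\cap\Lambda^*)$ acts, locally over $B$, through the operators $G_\sigma$. Averaging over $K$ is globally defined and splits $\cA^\w=\cA_1\oplus\cA'$. We must show that $\mathbb H^*(B,\cA')=0$ for large $k$.

The cohomology sheaves of $\cA^\w$ are the direct images of
\[
\mathcal G^j=\mathcal Ext^j(\check E,\check E)=\End\check E\otimes\wedge^jN_{\check C}.
\]
This identification is $K$-equivariant by the naturality of $\Psi$. By the hypercohomology spectral sequence, it suffices to show that the $\mathcal G^j$-valued Dolbeault forms with zero $K$-average have no cohomology.

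We first check that $\End\check E$ is flat. Let $u$ run over representatives of $\{u\in V_1:H(u,\Lambda_1)\subset\Z\}/\Lambda_1$, a group of order $(\rk\check E)^2$. The local sections $e^{-2\pi\check z_u}Z_u$ of $\End\check E$ are holomorphic, unitary and $K$-invariant. They are pairwise orthogonal, because by \eqref{weights} the group $\Lambda_1^*$, which fixes each point, acts on their values by distinct characters. So they form a $K$-invariant frame that is parallel for the Chern connection.

Fix a Riemannian metric on $B$. It defines a $K$-invariant Hermitian metric on $\check X^{(k)}$ in the coordinates $x+i\check y/k$. In these coordinates, \eqref{supp} shows that $\check C$ is locally an imaginary translate of a submanifold independent of $k$. So the curvature and torsion of $\check C$ and of $\mathcal G^j$, and their derivatives, are bounded independently of $k$. For a harmonic form $\alpha$, the Weitzenb\"ock formula then gives $\|\nabla\alpha\|\le c\|\alpha\|$ in $L^2$, with $c$ independent of $k$.

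The $K$-orbits are flat tori of diameter $O(1/k)$. Lie derivatives along their unit generators differ from covariant derivatives by uniformly bounded tensors. If $\alpha$ has zero average, the Poincar\'e inequality on the orbits gives
\[
\|\alpha\|\le\frac{c'}k\bigl(\|\nabla\alpha\|+\|\alpha\|\bigr).
\]
So for large $k$ every harmonic form with zero average vanishes. Averaging commutes with the Laplacian, and Hodge theory on the compact manifold $\check C$ completes the proof.\qed

\begin{remark}\label{sol}
Let $B\to\R/\tau\Z$ be the mapping torus of a matrix in $SL_2(\Z)$ with eigenvalues $e^{\pm2\pi\tau}$, $\tau>0$, and let $C$ be the zero section. At level one, the sector of the differential of the circle coordinate is a rank-one local system with monodromy $e^{\pm2\pi\tau}$. Its $H^1$ is non-zero by the Wang sequence. So winding sectors can contribute for a compact brane at small level.
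\end{remark}

\subsection{Morphisms between different branes}
Let $\cB_0,\cB_1$ be untwisted, with complexes of quantum states $\mathcal Q_0,\mathcal Q_1$. Let $\cS_{01}$ be the complex of sheaves on $B\times B$ whose sections over $U'\times U$ are the continuous linear maps $\Gamma_c(U,\mathcal Q_0)\to\Gamma(U',\mathcal Q_1)$.

Fix a tubular neighbourhood $O$ of the diagonal, parametrized by short affine segments. Over $O$, continuation along the segment lets $\Lambda$ act on $\cS_{01}$ by $\kappa\mapsto T_\lambda\kappa T_\lambda^{-1}$. The kernel of such a map $\kappa$ is a polarized distributional section on $\tC_1\times\tC_0$. The quotient of this space by the diagonal $\Lambda$ is a space of straight strings from $C_0$ to $C_1$.

\begin{definition}\label{hom}
We set $\Hom_A(\cB_0,\cB_1)=H^*\Gamma(O,C^*(\Lambda,\cS_{01}))$. Composition is induced by the cup product and the composition of operators, applied to cocycles supported sufficiently near the diagonal.
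\end{definition}

The following proof shows in particular that composition is well defined.

\begin{proof}[Proof of Theorem \ref{Cthm}]
Let $\cE_0,\cE_1$ be holomorphic bundles on arbitrary closed complex submanifolds $Y_0,Y_1$. Let $\cS(\cE_0,\cE_1)$ be the complex of sheaves on $Y_1\times Y_0$ of kernels of continuous maps $\Omega_c^{0,*}(\cE_0)\to\Omega^{0,*}(\cE_1)$. By Proposition~\ref{wb}, $\cS_{01}$ is the direct image of $\cS(\check E_0,\check E_1)$. By the Schwartz kernel theorem, $\cS(\cE_0,\cE_1)$ is a Dolbeault complex of currents that are smooth in the $Y_1$-variable. The proof of the Dolbeault--Grothendieck lemma, by convolution in one variable at a time, preserves this class. Hence
\begin{equation}\label{ker}
\cS(\cE_0,\cE_1)\simeq\cE_1\boxtimes(\cE_0^*\otimes K_{Y_0})[\dim Y_0].
\end{equation}

A basis element $\lambda_j$ of $\Lambda$ acts as multiplication by $1+t_j$, where $t_j=w^{\lambda_j}\otimes w^{-\lambda_j}-1$. Over $O$, the functions $t_j$ cut out the diagonal of $\check X$. So $C^*(\Lambda,\cS(\cE_0,\cE_1))$ is a bounded below complex of soft sheaves that is acyclic off the diagonal. Its cohomology is therefore unchanged if supports are confined to a smaller neighbourhood $O'$ of the diagonal of $B$. We take $\overline{O'}$ proper over both factors and so small that composable segments lie in a common convex chart. Operators supported over $O'$ can be composed. Thus the composition in Definition~\ref{hom} is well defined, associative and unital.

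Let $\sC'(\cE_0,\cE_1)$ be the sheaf-theoretic restriction of $C^*(\Lambda,\cS(\cE_0,\cE_1))$ to the diagonal of $\check X$. Then $\Hom_A(\cB_0,\cB_1)=\mathbb H^*(\check X,\sC'(\check E_0,\check E_1))$. We check properties (i) and (ii) from the proof of Lemma~\ref{kos} for $\sC'$, with no condition on $Y_1$.

For (ii), apply \eqref{ker} to the three terms. Two of them give multiplication by $t$ on $\cE_1\boxtimes K_Y$, which is injective with cokernel $\cE_1\boxtimes K_Y|_{Y_0}$. The third gives $\cE_1\boxtimes K_{Y_0}$. By the residue formula $\bar\partial(dt/t)=2\pi i[Y_0]$, the remaining differential of the spectral sequence is $\sigma\mapsto\pm\sigma\wedge dt/2\pi i$. This is the adjunction isomorphism.

For (i), the $t_j$ form a regular sequence on $Y_1\times\check X$. By \eqref{ker}, the cohomology of $\sC'(\cO,\cE_1)$ is locally $\cE_1\otimes K_{\check X}$, in degree zero. The kernel of a section $e$ of $\cE_1$ is $e$ times the current of integration over $\{t_1=\dots=t_d=0\}$. Applying the residue formula to each $t_j$ identifies its class with a non-zero constant multiple of $e\otimes dt_1\wedge\dots\wedge dt_d$. This proves (i).

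The argument of Lemma~\ref{kos} now shows that $\Psi\colon\sC'(\cE_0,\cE_1)\to R\mathcal Hom(\cE_0,\cE_1)$, defined by the same formula, is an isomorphism. It remains to compare compositions.

Restrict $C^*(\Lambda,\cS(\cO,\cE))$ to the preimage of $O'$, and let $\mathcal J_{O'}(\cE)$ be its direct image with proper supports to the source factor $\check X$. By softness and (i), the $\cO$-linear maps $\cE\to\mathcal J_{O'}(\cE)\to\sC'(\cO,\cE)$ are quasi-isomorphisms. Composition with a cocycle $\kappa$ of small support is an $\cO$-linear chain map $\mathcal J_{O'}(\cE_0)\to\mathcal J_{O''}(\cE_1)$, for a larger neighbourhood $O''$. Its restriction to $\cE_0$ is $e\mapsto\kappa\circ e$, so it represents $\Psi(\kappa)$ in the derived category. Associativity now gives $\Psi(\kappa'\kappa)=\Psi(\kappa')\Psi(\kappa)$.

Finally, holomorphic differential operators act on Dolbeault complexes. The resulting map $\sC(\check E,\check E)\to\sC'(\check E,\check E)$ commutes with $\Psi$. Together with Theorem~\ref{A}, this gives $\mathbb H^*(B,\cA^\w)\cong\Hom_A(\cB,\cB)$.
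\end{proof}

\section{Necessity of the semi-affine condition}

\begin{proof}[Proof of Theorem \ref{D}]
If $\cB$ is semi-affine, the quasi-isomorphism is given by \cite{CLLSY}, or by Theorems \ref{A} and \ref{DQ}(3). Conversely, suppose that it exists near $x^0\in B$. For $v\in V\setminus0$, let
\[
Q_v=\operatorname{span}(\iota_v\omega,\iota_vF)=\operatorname{span}(dx_v,dx_v\circ I)\subset T^*X .
\]
Since $F$ is non-degenerate on the fibers, $d\ge2$, and the map $(v,v')\mapsto\iota_vF+\iota_{v'}\omega$ identifies $V\oplus V$ with each cotangent space.

\textbf{Step 1: the level sets of $x_v$ are Levi flat.} The forms $\partial x_j$ are a basis of $T^{*1,0}X$. So $|x-x^0|^2$ is strictly plurisubharmonic near the fiber over $x^0$. By Grauert's solution of the Levi problem, $X_U$ is Stein for a small ball $U$ around $x^0$.

Let $\zeta\in X_U$ and $c=x_v(\zeta)$. The sets $U^\pm=U\cap\{\pm(x_v-c)>0\}$ are convex. So the hypothesis and Cartan's Theorem B on $\check X_{U^\pm}$ give $H^j(X_{U^\pm},\cO_X)=0$ for $j>0$. We now follow the classical argument that such vanishing implies pseudoconvexity. Choose holomorphic functions $f_1,\dots,f_m$ on $X_U$ whose only common zero is $\zeta$. Their Koszul complex is exact on $X_{U^\pm}$ and has acyclic terms. Hence $\sum f_jg_j=1$ for some holomorphic functions $g_j$ on $X_{U^\pm}$, and these cannot all extend across $\zeta$. By Levi's extension theorem, the hypersurface $\{x_v=c\}$ is pseudoconvex at $\zeta$ from both sides. So its Levi form vanishes, and the distribution $\ker Q_v$ is involutive on $X_U$.

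\textbf{Step 2: the planes $Q_v$ are translation invariant.} The vector field $v$ lies in the involutive distribution $\ker Q_v$, so its flow preserves $Q_v$. If $\R v$ is dense in the torus $V/\Lambda$, the whole torus preserves $Q_v$. Such vectors are dense in $V$, so by continuity the torus preserves every $Q_v$.

Let $F'=\omega(I'\cdot,\cdot)$ be a translate of $F$. At each point, $\iota_vF'\in Q_v$ for all $v$. A linear map for which every vector is an eigenvector is a scalar. Therefore
\[
\iota_vF'=a\,\iota_vF+b\,\iota_v\omega,\qquad\text{that is,}\qquad I'v=aIv+bv,
\]
with $a,b$ independent of $v$. We have $a\neq0$ by non-degeneracy on the fibers, and $a>0$ because the torus is connected. Both $I$ and $I'$ reverse the sign of $\omega$. So for $u,v\in V$,
\[
0=\omega(I'u,I'v)=2ab\,F(u,v),
\]
and $b=0$.

\textbf{Step 3: conclusion.} Let $\bar F$ be the average of $F$ over the torus. By Step 2, $\iota_v\bar F=e^{\varphi}\iota_vF$ for a smooth real function $\varphi$ independent of $v$. The form $\iota_v\bar F$ is closed, so
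\[
\mathcal L_vF=d\iota_vF=-d\varphi\wedge\iota_vF .
\]
The left side equals $-d(dx_v\circ I)$, so it has type $(1,1)$. A decomposable real $(1,1)$-form either vanishes or spans an $I$-invariant plane. In both cases $d\varphi\in Q_v$. Taking two independent vectors $v$ gives $d\varphi=0$. Hence $\mathcal L_vF=0$ for all $v$, and $\cB$ is semi-affine.
\end{proof}

\end{document}
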